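\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\bk{{\bf k}}
\def\bq{{\bf q}}
\def\bx{{\bf x}}
\def\CH{{\cal H}}
\def\CL{{\cal L}}
\def\CO{{\cal O}}
\def\mpl{M_{\rm P}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\begin{center}
{\large\bf Primordial Features as Evidence for Inflation without a Standard Clock}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\noindent
Oscillatory features in the density perturbations can reveal the scale factor of the primordial universe, provided that the field generating them keeps a known frequency. We remove this proviso. For any number of light scalars in Einstein gravity, the squeezed bispectrum contains a quadrupole that oscillates in phase with the feature in the power spectrum. At high frequency its relative amplitude is a double time integral of $1/(a\mpl)^2$. It does not depend on the mass, potential or couplings of the clock, nor on the conversion of isocurvature modes. It determines $a(t)$, including the value of $H/\mpl$, and separates inflation from slowly contracting models that copy its clock signal. The effect is of gravitational strength, which we show to be unavoidable.

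\section{Introduction}

Inflation and its alternatives are defined by their scale factors, yet they can predict the same power spectrum. Chen \cite{Chen} proposed to measure the scale factor directly. An excited massive field oscillates at a constant rate and resonates with one vacuum mode after another \cite{CEL}, so that the running of the resulting feature traces $a(t)$. The proposal has since been extended to quantum oscillations \cite{CNW,CLX}, realized in complete inflationary and ekpyrotic models \cite{Models,QCE}, and tested against data \cite{RBB}.

All of this requires the clock to be standard. It was already noted in \cite{Chen} that an engineered, non-periodic feature can imitate inflation. Later work showed that no engineering is needed. Anharmonic potentials \cite{HP} and field-dependent masses \cite{DRW} change the running, and a mass of order $H$, which arises dynamically, gives non-inflationary backgrounds the inflationary running \cite{WWZ}. The remedies suggested in \cite{DRW,WWZ} use the envelopes of the signals. They work within the models studied there, but envelopes depend on couplings whose time dependence is unknown.

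In this paper we give a measurement of $a(t)$ that does not use the rate of the clock or the envelope of its signal. Let $\Delta P(k)$ be the feature in the power spectrum and $\Delta B$ the feature in the bispectrum. Take a long mode $q$ and two short modes $k_{1,2}=k\mp\mu q/2$, so that $\mu$ is the cosine of the angle between the long and short momenta. We will find that, at the peaks and troughs of $\Delta P$,
\begin{equation}
\frac{\Delta B(q,k,\mu)-\Delta B(q,k,0)}{k\,\Delta P(k)}\;\longrightarrow\;-\frac{\mu^2}{2}\,R(\tau_*),
\qquad
R(\tau_*)\equiv\int_{\tau_*}^0\frac{(\tau-\tau_*)\,d\tau}{\mpl^2\,a^2(\tau)} .
\label{main}
\end{equation}
Here $\tau$ is conformal time, and $\pi/|\tau_*|$ is the local spacing of the peaks in $k$. The limit is that of high frequency, $k|\tau_*|\to\infty$, followed by $q\to0$. Since $R''=1/(\mpl a)^2$, the data determine the Einstein-frame scale factor.

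Several ingredients are known. Feature bispectra during inflation have been computed for long modes that are still inside the horizon at the time of the feature \cite{FP,AH,FGP}, and have been related to the feature in the power spectrum \cite{MPPS}. Gravitational vertices are known to be enhanced for excited states \cite{HT,FGP}. The commutator that we use in Sec.~\ref{Sec:evidence} is the one behind the adiabatic mode and the soft theorems \cite{Weinberg,Maldacena,HJW}. To our knowledge the relation (\ref{main}), its independence of the model, and its use to reconstruct $a(t)$ are new.

We work at tree level and to first order in the feature, as in \cite{Chen}. The assumptions are listed in Sec.~\ref{Sec:model}. They admit inflation and ekpyrotic contraction, but not matter contraction. The signal is small, and our result concerns what can be measured in principle.

\section{Resonance mechanism and the clock degeneracy}
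\label{Sec:res}

We let $\tau$ run from $-\infty$ to $0$, denote $d/d\tau$ by a prime, and write $\CH=a'/a$ and $\epsilon=-\dot H/H^2$. A prime on a correlator removes the factor $(2\pi)^3\delta^3(\sum\bk)$. Thus $P(k)=\langle\zeta_\bk\zeta_{-\bk}\rangle'$, where $\zeta$ without a time argument is the final curvature perturbation.

Collect the canonically normalized fluctuations of the light fields in a vector $v$, with
\begin{equation}
\CL_2=\tfrac12\left[v'\cdot v'-\partial_iv\cdot\partial_iv+v\cdot(U+f)\,v\right].
\label{L2}
\end{equation}
The matrix $U=\CO(\tau^{-2})$ is smooth, and the matrix $f(\tau)$ is the feature. In the featureless model and the Bunch-Davies vacuum,
\begin{equation}
G_k(\tau)\equiv\langle\zeta_\bk\,v_{-\bk}(\tau)\rangle'=c(k)\,e^{ik\tau}\left[1+\CO(1/|k\tau|)\right].
\label{G}
\end{equation}
The complex vector $c(k)$ varies slowly with $k$. It contains all the physics of horizon exit and of isocurvature conversion, and we will not need to know it. To first order in $f$,
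\begin{equation}
\Delta P(k)=\Re S(k),\qquad S(k)=2i\int d\tau\;G_k\cdot fG_k .
\label{S}
\end{equation}
Throughout, $\Delta$ denotes the part of a correlator that oscillates rapidly with $k$.

For the features of interest, this part comes from a single time $\tau_*$. More precisely, for any slowly varying function $g$,
\begin{equation}
\int d\tau\,g(\tau)f(\tau)e^{2ik\tau}=g(\tau_*)\int d\tau\,f(\tau)e^{2ik\tau}\,\left[1+\CO(1/\alpha)\right],
\qquad\alpha\equiv2k|\tau_*|\gg1 .
\label{local}
\end{equation}
For a resonant feature, $f=\Re[b(\tau)e^{i\theta(\tau)}]$, this is the stationary phase formula. The time $\tau_*(k)$ solves $\theta'(\tau_*)=2k$, and we take $\theta'$ to be monotonic with $\theta''\sim\theta'/|\tau|$. For a sharp feature, idealized as a discontinuity in $f$ or in one of its derivatives, (\ref{local}) follows by partial integration and $\tau_*$ is the time of the discontinuity. Several features or harmonics contribute additively and can be treated one at a time.

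Setting $g=\tau$ gives
\begin{equation}
\partial_kS=2i\tau_*S\left[1+\CO(1/\alpha)\right].
\label{dS}
\end{equation}
This has two consequences. Neighboring peaks of $\Delta P$ are separated by $\pi/|\tau_*|$, so $\tau_*(k)$ is observable for any feature. Also, at an extremum of $\Delta P$ the function $S$ is real up to $\CO(1/\alpha)$.

For the $n$th harmonic of a field of mass $m$ we have $\theta'=nam$. The running therefore measures the product $am$. Inflation with constant $m$ has $am\propto1/|\tau|$, which gives oscillations in $\ln k$. But any power-law background with $m\propto|H|$ has $am\propto1/|\tau|$ as well \cite{WWZ}.

\section{Planck length as standard ruler}
\label{Sec:ruler}

We first ask how large an effect that lifts this degeneracy can be. Consider a model in which the clock and the light fields evolve on a fixed background $a(\tau)$, and $\zeta$ is a given function of these fields. This includes the decoupling limit of inflation. Let $\tilde a(\tau)$ be any other background with $\dot H<0$. It can be supported by a monotonically rolling dimensionless field $\varphi$ with Lagrangian $-\mpl^2[\frac12(\partial\varphi)^2+u(\varphi)]$. Now couple the original fields to the metric $\Omega^2(\varphi)g_{\mu\nu}$, with $\Omega=a/\tilde a$ along the trajectory.

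These fields then see exactly the background $a(\tau)$. Their back-reaction, and their exchange of fluctuations of $\varphi$ and $g_{\mu\nu}$, vanish as $\mpl^{-2}$ when $\mpl\to\infty$. If the two models convert these fields into $\zeta$ in the same way, all their scalar correlators agree in this limit, envelopes included. This is the mechanism of the pseudo-conformal universe \cite{HK}, and a special case appears in \cite{DRW}. It follows that a test which is valid for all clocks and couplings must use terms that vanish as $\mpl\to\infty$.

The following argument suggests which term to use. Short modes carry anisotropic stress, and this sources a traceless perturbation $\gamma_{ij}$ of the spatial metric. In the homogeneous limit,
\begin{equation}
(a^2\gamma_{ij}')'=\frac{2}{\mpl^2}\left[\partial_iv\cdot\partial_jv\right]^{\rm traceless}.
\end{equation}
At small momentum $\bq$, the scalar part of $\gamma_{ij}$ is equivalent to a curvature perturbation $\zeta=-\frac14\gamma_{ij}\hat q_i\hat q_j$, as one sees from its components transverse to $\bq$. Correlating it with two short modes gives
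\begin{equation}
B_{\rm shear}=-\frac{k^2}{\mpl^2}\left(\mu^2-\tfrac13\right)\int^0 d\tau\,I(\tau)\,\Re(G_k\cdot G_k),
\qquad I(\tau)=\int_\tau^0\frac{d\tau'}{a^2(\tau')} .
\label{shear}
\end{equation}
The only unit that enters is the comoving Planck length,
\begin{equation}
\ell(\tau)=\frac1{a(\tau)\mpl}.
\end{equation}

This argument does not tell us whether (\ref{shear}) can be separated from the rest of the bispectrum, much of which is larger and depends on the clock. We settle that in the next three sections. The derivation there does not use (\ref{shear}), which will serve as a check.

\section{Model and formalism}
\label{Sec:model}

We make three assumptions.

\medskip\noindent
{\em (i) Light fields.} The featureless model is Einstein gravity with scalars $\phi^I$,
\begin{equation}
\CL=\sqrt{-g}\left[\frac{\mpl^2}{2}{\cal R}-\frac12h_{IJ}(\phi)\,\partial_\mu\phi^I\partial^\mu\phi^J-V(\phi)\right],
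\label{action}
\end{equation}
on a flat background with $H\ne0$. The number of fields, the positive metric $h_{IJ}$ and the potential are arbitrary. The time $\tau=0$ is chosen after the modes have left the horizon and any conversion is complete, and $\zeta$ is conserved afterwards.

\medskip\noindent
{\em (ii) Feature.} In the presence of a long mode, the feature adds
\begin{equation}
\CL_f=\tfrac12\,v\cdot(f+\delta f)\,v
\label{Lf}
\end{equation}
to the action of the short modes. Here $\delta f$ is the linear response of the feature to the long mode. It is an arbitrary function of $q$ and $\tau$, localized as in (\ref{local}), and it may be as large as $\CO(\alpha f)$. Any other cubic terms induced by the feature are $\CO(f)$. We also require that $c\cdot fc$ is not accidentally small compared with $|c|^2|f|$.

A ripple $\delta V$ in the potential gives $f=-a^2\delta V_{,\phi\phi}$ and $\delta f=-a^2\delta V_{,\phi\phi\phi}\,\delta\phi$ at leading order. A kinetic coupling $F(\sigma)(\partial\phi)^2$ to an oscillating field $\sigma$ takes the form (\ref{Lf}) after the fluctuation is rescaled by $\sqrt F$. In this case the large part of $\delta f$ is the shift in the phase of $\sigma$, which depends on how its mass varies and on how it was excited. As in \cite{Chen}, a heavy clock is kept only through the couplings that it induces, which presumes that it mixes weakly with the light fields.

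\medskip\noindent
{\em (iii) Late times.} There is a number $0<s<1$ with the following property. Consider a cubic vertex of the featureless model whose long leg is contracted with $\zeta_\bq$, and which carries $j$ powers of the short momentum. For $\tau<-1/k$ its coefficient grows no faster than $|\tau|^{j-2-s}$ as $\tau\to0$, and each time derivative costs at most a factor $1/|\tau|$. Everything later than $-1/k$, including nonlinear conversion, changes a short mode by a relative amount $\CO(k^s)$ per unit long mode.

This says that the featureless model is not itself increasingly non-Gaussian at a rate $\propto k$. In a power-law background the most singular metric perturbation is the shift, which behaves as $a^{-2}\propto|\tau|^{-2/(\epsilon-1)}$. It meets the condition for inflation, with $s$ arbitrarily small, and for contraction with $\epsilon>3$.

\medskip
We use the spatially flat gauge,
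\begin{equation}
ds^2=a^2\left[-(1+A)^2d\tau^2+(dx^i+\partial_i\beta\,d\tau)^2\right].
\end{equation}
The field fluctuations $Q=v/a$ are normal coordinates, expressed in an orthonormal frame that is parallel transported along the trajectory. With $N=1+A$ and $E_{ij}=\CH\delta_{ij}-\partial_i\partial_j\beta$, the Lagrangian is
\begin{equation}
\CL=\frac{a^2}{2N}\left[(\phi'-\partial_i\beta\,\partial_i\phi)^2+\mpl^2(E_{ij}E_{ij}-E_{ii}^2)\right]-N\left[\frac{a^2}2(\partial_i\phi)^2+a^4V\right].
\label{ADM}
\end{equation}
The linearized constraints and the traceless spatial Einstein equation are
\begin{gather}
A=\frac{\phi'\cdot Q}{2\mpl^2\CH},\qquad
\partial^2\beta=-\frac{\phi'\cdot Q'+a^2V_{,I}Q^I+2a^2VA}{2\mpl^2\CH},
\label{constraints}\\
(a^2\beta)'=-a^2A ,
\label{traceless}
\end{gather}
and at linear order $\zeta=-\CH\,\phi'\cdot Q/\phi'^2$. Substituting (\ref{constraints}) into (\ref{ADM}) gives the action through cubic order \cite{Maldacena,EST}. Its quadratic part is (\ref{L2}) with $f=0$.

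We need the cubic vertices that grow fastest with $k$. On a short leg, (\ref{constraints}) shows that $A$ and $\partial_i\beta$ are of order $v$, while $v'$, $\partial_iv$ and $\partial_i\partial_j\beta$ are of order $kv$. A vertex of order $k^2$ needs both short legs to be of the second kind. One candidate is $A[(\partial_i\partial_j\beta)^2-(\partial^2\beta)^2]$. It is proportional to $|\bk_1\times\bk_2|^2\beta_{k_1}\beta_{k_2}$, and so is only $\CO(k^0)$, because $|\bk_1\times\bk_2|\le k_1q$. The curvature of field space gives cubic terms with at most one derivative on the fluctuations \cite{EST}. This leaves
\begin{equation}
\CL_3=-\tfrac12A\left[v'\cdot v'+\partial_iv\cdot\partial_iv\right]-\partial_i\beta\;v'\cdot\partial_iv+\CO(k),
\label{L3}
\end{equation}
with the long leg in $A$ or $\beta$. These terms are the same in every model and are diagonal in field space.

Finally, we treat $\CL_f$ as a perturbation of the interacting featureless theory. At first order, the in-in formalism gives
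\begin{equation}
\Delta B=2\,\Re\left\{i\int d\tau\left[\Gamma_1\cdot fG_{k_2}+\Gamma_2\cdot fG_{k_1}+\Gamma_q\cdot fG_q+G_{k_1}\cdot\delta f_q\,G_{k_2}\right]\right\},
\label{Kubo}
\end{equation}
apart from the $\CO(f)$ vertices of assumption (ii). Here
\begin{equation}
\Gamma_1=\langle\zeta_\bq\zeta_{\bk_1}v_{\bk_2}(\tau)\rangle',\qquad
\Gamma_2=\langle\zeta_\bq\zeta_{\bk_2}v_{\bk_1}(\tau)\rangle',\qquad
\Gamma_q=\langle\zeta_{\bk_1}\zeta_{\bk_2}v_\bq(\tau)\rangle'
\end{equation}
are correlators of the featureless theory. For any linear long-mode quantity $X$ we write $X_q(\tau)=\langle\zeta_\bq X_{-\bq}(\tau)\rangle'$. These functions are complex, since the operators do not commute.

\section{Time delay as probe}
\label{Sec:delay}

We now evaluate (\ref{Kubo}) at large $k$, keeping $q$ and $\tau_*$ fixed. Let $\kappa=k_2-k_1=\mu q$. The first correlator is
\begin{equation}
\Gamma_1(\tau)=i\int d\tau'd^3x\,\langle\zeta_\bq\zeta_{\bk_1}\,T[v_{\bk_2}(\tau)\CL_3(\tau',\bx)]\rangle'
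-i\int d\tau'd^3x\,\langle\CL_3(\tau',\bx)\,\zeta_\bq\zeta_{\bk_1}v_{\bk_2}(\tau)\rangle' .
\label{Gamma}
\end{equation}
In the first integral, the long leg at the vertex has the spatial dependence $e^{-i\bq\cdot\bx}$. One short leg is the wave $c\,e^{ik_1\tau'-i\bk_1\cdot\bx}$. The other is the propagator $e^{-ik_2|\tau'-\tau|-i\bk_2\cdot\bx}/2k_2$.

We evaluate the two terms of (\ref{L3}) on these waves, using
\begin{equation}
\bk_1\cdot\bk_2=\tfrac12(q^2-k_1^2-k_2^2),\qquad
\bq\cdot\bk_{1}=k\kappa-\tfrac12q^2,\qquad
\bq\cdot\bk_{2}=-k\kappa-\tfrac12q^2 .
\end{equation}
For $\tau'>\tau$ the short waves have frequencies of opposite sign, and for $\tau'<\tau$ of the same sign. The vertex factors in the two cases are, respectively,
\begin{equation}
{\cal V}_-=-\left(2k^2-\tfrac12q^2\right)(A_q+i\kappa\beta_q),
\qquad
{\cal V}_+=(q^2-\kappa^2)\left(\tfrac12A_q-ik\beta_q\right).
\label{V}
\end{equation}
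Only ${\cal V}_-$ is of order $k^2$, and it multiplies the slow phase $e^{-i\kappa\tau'}$. Hence
\begin{equation}
\Gamma_1(\tau)=e^{ik_1\tau}\left[-ik\,c\int_\tau^0d\tau'\,(A_q+i\kappa\beta_q)\,e^{-i\kappa(\tau'-\tau)}+\CO(k^s|c|)\right].
\label{Gamma1}
\end{equation}

The remainder collects the following contributions.
\begin{itemize}
\item Vertices with $j=1$, and the corrections in (\ref{G}) acting on the $j=2$ vertices. With the factor $1/2k$ from the propagator, they give $\int^{-1/k}d\tau'\,|\tau'|^{-1-s}=\CO(k^s)$.
\item Vertices with $j=0$. They give $k^{-1}\int^{-1/k}d\tau'\,|\tau'|^{-2-s}=\CO(k^s)$.
\item The range $\tau'<\tau$ of the first integral in (\ref{Gamma}), and the second integral for $\tau'<-1/k$. In both, the short waves have frequencies of the same sign. The $k^2$ terms cancel as in ${\cal V}_+$, so the previous bounds apply. The integrands oscillate as $e^{\pm2ik\tau'}$, and the infinite past does not contribute.
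\item The range $\tau'>-1/k$, which is $\CO(k^s)$ by assumption (iii). Extending the leading integral from $-1/k$ to $0$ costs the same.
\end{itemize}
In each case the dependence on $\tau$ is $e^{ik_1\tau}$ times a slowly varying function, so (\ref{local}) applies to the remainder too. The correlator $\Gamma_2$ follows from $k_1\leftrightarrow k_2$, that is, from $\kappa\to-\kappa$.

The third term of (\ref{Kubo}) is not enhanced. Only the part of $\Gamma_q(\tau)$ that oscillates as $e^{2ik\tau}$ can resonate with $f$. It comes from the point $\tau'=\tau$, where the long propagator or its derivative is discontinuous. Both short legs are then external and have frequencies of the same sign, so the vertex is $\CO(k)$. One partial integration makes this part $\CO(|c|^2)$.

The fourth term contains the unknown response of the clock. By (\ref{G}), its integrand is $c\cdot\delta f_q\,c\;e^{i(k_1+k_2)\tau}$ up to a relative error $\CO(1/k)$. It depends on the short momenta only through their sum. We can therefore write its contribution as $\Re[-2ik\,W(q,k)S(k)]$, where $W$ is unknown but independent of $\mu$.

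Adding the four terms and using (\ref{local}), we obtain
\begin{equation}
\Delta B(q,k,\mu)=2k\,\Im\Big\{\big[D(\tau_*,\kappa)+W(q,k)\big]\,S(k)\Big\}+\CO(k^s|S|),
\label{DB}
\end{equation}
where
\begin{equation}
D(\tau_*,\kappa)=\int_{\tau_*}^0d\tau\left[A_q(\tau)\cos\kappa(\tau-\tau_*)+\kappa\,\beta_q(\tau)\sin\kappa(\tau-\tau_*)\right].
\label{D}
\end{equation}
The feature creates a pair of quanta at $\tau_*$, and they fly apart along null rays. The function $W$ is the shift in the time of their creation, and $D$ is the gravitational time delay along their paths. Only $D$ depends on their direction.

\section{In-phase quadrupole as evidence}
\label{Sec:evidence}

\subsection{Universal amplitude}

Subtracting (\ref{DB}) at $\mu=0$ removes $W$. At an extremum of $\Delta P$ we may replace $S$ by the real number $\Delta P$, so that
\begin{equation}
\frac{\Delta B(q,k,\mu)-\Delta B(q,k,0)}{k\,\Delta P(k)}
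=2\,\Im\big[D(\tau_*,\kappa)-D(\tau_*,0)\big]+\CO(k^{s-1}).
\label{ratio}
\end{equation}
The amplitude and phase of the feature have dropped out, and so has the vector $c(k)$.

The real parts of $A_q$ and $\beta_q$ depend on the model. For instance, they are very small if $\zeta$ comes from an isocurvature field. But (\ref{ratio}) contains only the imaginary parts, which are commutators:
\begin{equation}
\Im X_q(\tau)=\frac1{2i}\,\langle[\zeta_\bq,X_{-\bq}(\tau)]\rangle' .
\end{equation}

We first compute them at $\tau=0$. The canonical relation is $[Q^I,Q^{J\prime}]=i\delta^{IJ}/a^2$. In (\ref{constraints}), only the term $\phi'\cdot Q'$ fails to commute with $\zeta$. Therefore
\begin{equation}
\langle[\zeta,a^2\partial^2\beta]\rangle'
=a^2\left(-\frac{\CH}{\phi'^2}\right)\left(-\frac{1}{2\mpl^2\CH}\right)\frac{i\phi'^2}{a^2}=\frac{i}{2\mpl^2}.
\end{equation}
All reference to the trajectory cancels. Integrating (\ref{traceless}) back in time now gives
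\begin{equation}
a^2\,\Im\beta_q(\tau)=-\frac1{4\mpl^2q^2}+\int_\tau^0d\tau'\,a^2\,\Im A_q(\tau').
\label{Imbeta}
\end{equation}

Next, $\Im Q_q(\tau)$ solves the linear field equation, in which $q$ appears only through the term $q^2Q$. Its data at $\tau=0$ are fixed by the canonical relation and do not depend on $q$. So it has a finite limit as $q\to0$, and by (\ref{constraints}) so does $\Im A_q$. The pole in (\ref{Imbeta}) is thus the only singular term. It is the same for any number of fields, on or off an attractor, and for any history of turns.

In $D(\tau_*,\kappa)-D(\tau_*,0)$, the function $\Im A_q$ and the regular part of $\Im\beta_q$ are multiplied by $\CO(\kappa^2)$. Only the pole survives at small $q$:
\begin{equation}
\Im\big[D(\tau_*,\kappa)-D(\tau_*,0)\big]
=-\frac{\mu^2}{4}\int_{\tau_*}^0\frac{(\tau-\tau_*)\,d\tau}{\mpl^2a^2}+\CO(q^2).
\end{equation}
Together with (\ref{ratio}), this establishes our main result,
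\begin{equation}
\boxed{\;
\frac{\Delta B(q,k,\mu)-\Delta B(q,k,0)}{k\,\Delta P(k)}=-\frac{\mu^2}{2}R(\tau_*)+\CO(q^2)+\CO(k^{s-1})\;}
\label{result}
\end{equation}
at the extrema of $\Delta P$. The last error is estimated at fixed $q$, which is why the limits in (\ref{main}) are taken in the order stated.

\subsection{Running of the amplitude}

For a resonant feature, $\tau_*$ sweeps through an interval as $k$ varies. The spacing of the peaks gives $\tau_*(k)$ and (\ref{result}) gives $R$, so we learn $R$ as a function of conformal time. On that interval,
\begin{equation}
\ell=\sqrt{R''},\qquad
\frac{H}{\mpl}=-\ell',\qquad
\epsilon=\frac{\ell\,\ell''}{\ell'^2},\qquad
\mpl\,t=\int\frac{d\tau}{\ell}.
\label{inverse}
\end{equation}
These relations give $a(t)=1/(\mpl\ell)$ with no free function and no power-law ansatz. The universe was inflating exactly when $\ell'<0$ and $\ell\ell''<\ell'^2$. If the feature is the $n$th harmonic of a massive field, its mass follows from
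\begin{equation}
n\,m(\tau_*)=2k\,\mpl\,\ell(\tau_*).
\end{equation}
So the constancy of the mass becomes something that the data can test.

For constant $\epsilon$ we have $a\propto|\tau|^{1/(\epsilon-1)}$, and
\begin{equation}
R=\frac{(1-\epsilon)^2}{2(2-\epsilon)(3-\epsilon)}\,\frac{\tau_*^2}{\mpl^2a^2(\tau_*)}\;\propto\;|\tau_*|^{n_R},
\qquad n_R=2+\frac2{1-\epsilon}.
\label{nR}
\end{equation}
Inflation has $n_R\ge4$, and ekpyrotic contraction has $1<n_R<2$. Consider the degenerate pair of Sec.~\ref{Sec:res}: exponential inflation with a constant mass, and slow contraction with $m\propto|H|$. Both have $|\tau_*|\propto1/k$, and their envelopes can be matched. Yet $R\propto k^{-4}$ in the first case, while $R\propto k^{-2}$ in the second when $\epsilon\gg1$.

A sharp feature has one time $\tau_*$ for all $k$. Its sinusoidal running is the same in every background \cite{Chen}, but (\ref{result}) still applies and yields the number $R(\tau_*)$. For exponential inflation this number is $H^2\tau_*^4/12\mpl^2$, and so fixes the Hubble scale.

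\subsection{Checks}

First take a single-field attractor with a ripple in the potential. The long mode shifts the feature in time, so $\delta f=f'Q/\phi'$ and $W=-\zeta_q(\tau_*)/\CH$. At leading order as $q\to0$, we have $\zeta_q(\tau)=P(q)$ and $A_q=-\epsilon P(q)$. Since $(1/\CH)'=\epsilon-1$ and $1/\CH$ vanishes at $\tau=0$, the sum $D+W$ equals $\tau_*P(q)$. Then (\ref{DB}) and (\ref{dS}) give
\begin{equation}
\Delta B=-P(q)\,k\,\partial_k\Delta P .
\end{equation}
This is the enhanced part of the consistency relation \cite{Maldacena}.

Second, we compare with (\ref{shear}). After $\tau_*$, the feature adds to $G_k$ the reflected wave
\begin{equation}
\frac{i}{2k}\,e^{-ik\tau}\int d\tau'\,f\,c\,e^{2ik\tau'} .
\end{equation}
So $\Re(G_k\cdot G_k)$ acquires the constant part $\Delta P/2k$. Because $\int_{\tau_*}^0I\,d\tau=\mpl^2R$, the $\mu^2$ term of (\ref{shear}) becomes $-\frac12\mu^2k\,\Delta P\,R$. This agrees with (\ref{result}).

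Third, (\ref{shear}) can itself be tested in featureless slow-roll inflation. There $I=H^2|\tau|^3/3$ and $G_k=\sqrt{2\epsilon}\,\mpl\,a\,P(k)(1-ik\tau)e^{ik\tau}$. The integral gives $B_{\rm shear}=\frac34\epsilon P^2(k)(\mu^2-\frac13)$. The full slow-roll bispectrum is \cite{Maldacena}
\begin{equation}
B=\frac{\epsilon\,P(k_1)P(k_2)}{q^3}\left[\frac12\sum_{i\ne j}k_ik_j^2+\frac{4\sum_{i>j}k_i^2k_j^2}{k_1+k_2+k_3}+{\rm const}\times\sum_ik_i^3\right],
\end{equation}
with $k_3=q$. The coefficient of $q\kappa^2$ in the bracket is $\frac14+\frac12$, and the bracket has no term linear in $q$ at $\kappa=0$. The $q^0\mu^2$ term of $B$ is therefore $\frac34\epsilon P^2(k)\mu^2$, as required.

\subsection{Size of the signal}

For single-field slow-roll inflation we can keep $x\equiv q|\tau_*|$ finite. To leading order in $\epsilon$,
\begin{equation}
A_q=-\epsilon P(q)(1-iq\tau)e^{iq\tau},\qquad\beta_q=-\epsilon P(q)\,\tau e^{iq\tau}.
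\end{equation}
Inserting these in (\ref{D}) and (\ref{ratio}) gives
\begin{equation}
\frac{\Delta B(q,k,\mu)-\Delta B(q,k,0)}{P(q)\,\Delta P(k)}
=\frac{2\epsilon\alpha}{x}\left[\frac{\cos\mu x-\cos x}{1-\mu^2}-1+\cos x\right].
\label{template}
\end{equation}
At small $x$ this is $-\epsilon\alpha\mu^2x^3/12$, in agreement with (\ref{result}). At $x=\pi$ and $\mu=1$ it is $-4\epsilon\alpha/\pi$. The signal is of slow-roll size, multiplied by the large frequency $\alpha$.

In a general model, write the remainder in (\ref{DB}) as $C\alpha^sP(q)|S|$, where $C$ collects the constants in assumptions (ii) and (iii). For $x\lesssim1$, the universal term dominates it when
\begin{equation}
\alpha^{1-s}\,x^3\,\epsilon_{\rm eff}\gg C,
\qquad
\epsilon_{\rm eff}\equiv\frac{\ell^2(\tau_*)}{\tau_*^2\,q^3P(q)} .
\label{condition}
\end{equation}
For slow-roll inflation $\epsilon_{\rm eff}=4\epsilon$. If (\ref{condition}) fails, the measurement gives only an upper bound on $R$.

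\section{The signature pattern for inflation}

The test can be summarized as follows.

\begin{itemize}
\item {\em Time stamp.} Find an oscillatory feature in the power spectrum. The spacing of its peaks gives $\tau_*(k)$. Its origin need not be known, and it need not follow a sharp trigger.

\item {\em Signal.} At the peaks and troughs, measure how the squeezed bispectrum depends on $\mu$ at fixed $k_1+k_2$. The result is a quadrupole with the opposite sign to $\Delta P$ and the amplitude (\ref{result}). Inflation is identified by $R\propto|\tau_*|^{n_R}$ with $n_R\ge4$, or in general by (\ref{inverse}). All features and harmonics must give the same function $R(\tau)$, which provides a cross-check.

\item {\em Caveats and solutions.} Time-dependent masses, anharmonic potentials and engineered ripples change only $S$, $W$ and the map $\tau_*(k)$. Time-dependent couplings and conversion change only $S$ and $W$. None of them changes $R(\tau)$ at leading order.

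In ekpyrotic models where $\zeta$ comes from an isocurvature field, $H$ is tiny at the time of the feature, and so is $\epsilon_{\rm eff}$. Condition (\ref{condition}) then fails at any realistic frequency. Such models predict no signal above the remainder, even when they copy the inflationary clock signal exactly. A detection above the remainder, with the inflationary running, would exclude them. A null result would not exclude low-scale inflation.

We make no claim for contraction with $1<\epsilon\le3$, which includes matter contraction. There the shear grows too quickly for assumption (iii) to hold. Models with a varying sound speed, with strongly mixed heavy fields, or with violation of the null energy condition during the feature also lie outside our assumptions.
\end{itemize}

\section{Experiments and data analyses}

The signal lies in triangles with $q/k\lesssim2/\alpha$, and an analysis must retain both their shape and the phase of the oscillation. Once a feature has been found in the power spectrum, its frequency, phase and envelope are fixed, and only the smooth function $R$ remains to be fitted. For slow-roll inflation, (\ref{template}) is a template with the single parameter $\epsilon$. The larger isotropic term has to be removed. So do late-time projection effects \cite{PSZ}, which we have not computed.

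The amplitude is small. For $\epsilon=10^{-3}$, $\alpha=10^2$ and $\Delta P/P=0.03$, eq.~(\ref{template}) gives a bispectrum of about $4\times10^{-3}P(q)P(k)$. This is far below present sensitivity, and $\alpha$ cannot be raised indefinitely without strong coupling \cite{FGP}. The running of the clock signal therefore remains the practical way to search for features and to obtain a first estimate of $a(t)$. By the argument of Sec.~\ref{Sec:ruler}, a confirmation that assumes nothing about the clock has to reach gravitational strength. Eq.~(\ref{result}) shows that the scalar two- and three-point functions are enough to provide it.

\begin{thebibliography}{99}
\bibitem{Chen} X.~Chen, ``Primordial features as evidence for inflation,'' arXiv:1104.1323.
\bibitem{CEL} X.~Chen, R.~Easther and E.~A.~Lim, ``Generation and characterization of large non-Gaussianities in single field inflation,'' arXiv:0801.3295.
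\bibitem{CNW} X.~Chen, M.~H.~Namjoo and Y.~Wang, ``Quantum primordial standard clocks,'' arXiv:1509.03930.
\bibitem{CLX} X.~Chen, A.~Loeb and Z.-Z.~Xianyu, ``Unique fingerprints of alternatives to inflation in the primordial power spectrum,'' arXiv:1809.02603.
\bibitem{Models} X.~Chen, M.~H.~Namjoo and Y.~Wang, ``Models of the primordial standard clock,'' arXiv:1411.2349.
\bibitem{QCE} J.~Quintin, X.~Chen and R.~Ebadi, ``Fingerprints of a non-inflationary universe from massive fields,'' arXiv:2405.11016.
\bibitem{RBB} A.~Raffaelli, M.~Ballardini and N.~Barbieri, ``Signals from the early Universe: a comprehensive search for primordial features in Planck CMB datasets,'' arXiv:2605.30236.
\bibitem{HP} Q.-G.~Huang and S.~Pi, ``Power-law modulation of the scalar power spectrum from a heavy field with a monomial potential,'' arXiv:1610.00115.
\bibitem{DRW} G.~Dom\`enech, J.~Rubio and J.~Wons, ``Mimicking features in alternatives to inflation with interacting spectator fields,'' arXiv:1811.08224.
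\bibitem{WWZ} Y.~Wang, Z.~Wang and Y.~Zhu, ``Non-standard primordial clocks from dynamical mass in alternative to inflation scenarios,'' arXiv:2007.09677.
\bibitem{FP} R.~Flauger and E.~Pajer, ``Resonant non-Gaussianity,'' arXiv:1002.0833.
\bibitem{AH} P.~Adshead and W.~Hu, ``Fast computation of first-order feature-bispectrum corrections,'' arXiv:1203.0012.
\bibitem{FGP} R.~Flauger, D.~Green and R.~A.~Porto, ``On squeezed limits in single-field inflation. Part I,'' arXiv:1303.1430.
\bibitem{MPPS} S.~Mooij, G.~A.~Palma, G.~Panotopoulos and A.~Soto, ``Consistency relations for sharp features in the primordial spectra,'' arXiv:1507.08481.
\bibitem{HT} R.~Holman and A.~J.~Tolley, ``Enhanced non-Gaussianity from excited initial states,'' arXiv:0710.1302.
\bibitem{Weinberg} S.~Weinberg, ``Adiabatic modes in cosmology,'' arXiv:astro-ph/0302326.
\bibitem{Maldacena} J.~Maldacena, ``Non-Gaussian features of primordial fluctuations in single field inflationary models,'' arXiv:astro-ph/0210603.
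\bibitem{HJW} L.~Hui, A.~Joyce and S.~S.~C.~Wong, ``Inflationary soft theorems revisited: a generalized consistency relation,'' arXiv:1811.05951.
\bibitem{HK} K.~Hinterbichler and J.~Khoury, ``The pseudo-conformal universe,'' arXiv:1106.1428.
\bibitem{EST} J.~Elliston, D.~Seery and R.~Tavakol, ``The inflationary bispectrum with curved field-space,'' arXiv:1208.6011.
\bibitem{PSZ} E.~Pajer, F.~Schmidt and M.~Zaldarriaga, ``The observed squeezed limit of cosmological three-point functions,'' arXiv:1305.0824.
\end{thebibliography}

\end{document}
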